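\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}

\title{An FPT algorithm for weighted independent set\\ in graphs with no
  blown-up $P_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $P_4(t)$ be the graph obtained from the path on four vertices by
  replacing each vertex with a clique of size $t$.  Bonnet, Bousquet,
  Thomass\'e and Watrigant conjectured in 2019 that, for every $t$,
  finding a stable set of size $k$ is fixed-parameter tractable in
  graphs with no induced $P_4(t)$.  We prove this conjecture.  The
  algorithm is deterministic, handles weights and runs in time
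  $f(k)\,n^{O(t)}$.  It extends to the case where the forbidden graph
  is the disjoint union of $P_4(t)$ and any number of cliques.  We also
  show that for $t\geq 2$ the problem is WK[1]-hard, so that a
  polynomial Turing-kernel is unlikely.  The algorithm resembles the one
  used by Thomass\'e, Trotignon and Vu\v skovi\'c for bull-free graphs,
  with homogeneous sets and pairs replaced by cuts that contain no
  large complete bipartite graph.
\end{abstract}

\section{Introduction}

Graphs here are finite, with no loops or multiple edges.  A graph is
\emph{$H$-free} when none of its induced subgraphs is isomorphic
to~$H$.  A \emph{stable} (or \emph{independent}) set is a set of
pairwise non-adjacent vertices, and $\alpha(G)$ is the largest size of
such a set in $G$.  A \emph{$t$-clique} is a set of $t$ pairwise
adjacent vertices.  Two sets of vertices are \emph{complete} to each
other if they are disjoint and all edges between them are present.
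They are \emph{anticomplete} if they are disjoint and no edge joins
them.  The graph $P_\ell(t)$ consists of $t$-cliques
$Q_1,\dots,Q_\ell$, where $Q_i$ is complete to $Q_j$ if $|i-j|=1$ and
anticomplete to $Q_j$ if $|i-j|>1$.  So $P_\ell(1)$ is the path
$P_\ell$.  We study the following problem.

\vspace{2ex}

\noindent
{\sc parameterized weighted independent set}
\\
{\em Instance:} A graph $G$ on $n$ vertices with positive integer
weights, and an integer $k\geq 1$.
\\
{\em Parameter:} $k$
\\
{\em Problem:} Return a stable set with $k$ vertices if there is one,
and a stable set of maximum weight otherwise.

\vspace{2ex}

An algorithm is \emph{FPT} if its running time is $f(k)\,n^{c}$, with
$f$ computable and $c$ independent of $k$.  The problem above is
W[1]-hard, and one would like to know the graphs $H$ for which it
becomes FPT in $H$-free graphs.  Early cases are due to Dabrowski,
Lozin, M\"uller and Rautenbach~\cite{dlmr}, and to Thomass\'e,
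Trotignon and Vu\v skovi\'c~\cite{ttv}, who treated the bull.  Bonnet,
Bousquet, Charbit, Thomass\'e and Watrigant~\cite{bbctw} began a
systematic study.  Roughly, they showed that for connected $H$ the
problem is W[1]-hard unless $H$ is close to a path or a subdivided claw
whose vertices are replaced by cliques.  They also gave FPT algorithms
in several cases, in particular when $H$ is a disjoint union of cliques
and when $H=P_3(t)$.

Bonnet, Bousquet, Thomass\'e and Watrigant~\cite{bbtw} then handled the
graph obtained from $P_4(t)$ by shrinking one of the two end cliques to
a single vertex.  They left the following open.

\begin{conjecture}[Bonnet, Bousquet, Thomass\'e and
  Watrigant~\cite{bbtw}]
  \label{conj}
  For every $t$, deciding whether a $P_4(t)$-free graph has a stable
  set of size $k$ is FPT.
\end{conjecture}

We prove Conjecture~\ref{conj} in a stronger form.  Write
$P_4(t)+qK_t$ for the disjoint union of $P_4(t)$ and $q$ cliques of
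size $t$.

\begin{theorem}
  \label{th:main}
  For all $t\geq 1$ and $q\geq 0$, {\sc parameterized weighted
    independent set} has a deterministic FPT algorithm in
  $(P_4(t)+qK_t)$-free graphs.
\end{theorem}

This covers the three families of forbidden graphs just quoted
from~\cite{bbctw,bbtw}.  It does not follow from the recent work of
Dreier, M\"ahlmann and Siebertz~\cite{dms} on classes that exclude both
a half-graph and a co-matching, since complements of matchings are
$P_4$-free.

\vspace{2ex}

Our algorithm resembles that of~\cite{ttv}.  The latter finds a
homogeneous set or a homogeneous pair, solves the problem on that side,
and remembers at most three numbers about it.  Sides are treated from
the inside out, so that asking several questions about each of them
causes no exponential blow-up.  Each of the numbers comes from two
anticomplete sets $U$ and $Z$: a solution that lies in $U\cup Z$ must
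use an optimal stable set of $U$.  Our scheme is similar, but we only
require that there is no large complete bipartite graph between $U$ and
$Z$.  A bounded number of stable sets of $U$ then has to be remembered.
In~\cite{ttv}, the cuts are supplied by Chudnovsky's structure theorem
for bull-free graphs.  We have no such theorem here, and we decompose
the unknown solution instead of the graph.

\vspace{2ex}

In Section~\ref{sec:frames}, we define \emph{frames}.  These are sets
of bounded size, obtained by guessing $O(t)$ vertices and then sampling
further vertices in a fixed way.  Our cuts are defined by adjacency to
a frame.

\vspace{2ex}

In Section~\ref{sec:cograph}, we show that the sampled vertices define
a $P_4$-free graph on the solution, and that this graph describes the
adjacency between vertices that resemble those of the solution.  The
sampling is a finite version of the indiscernible sequences of model
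theory, and is related to the Ramsey extractions of~\cite{bbctw}.

\vspace{2ex}

In Section~\ref{sec:dec}, we prove the decomposition theorem: every
stable set can be split recursively into single vertices so that each
piece is cut off from the rest by a frame.  The point is that the
number of guessed vertices does not grow with the depth of the
recursion.

\vspace{2ex}

In Section~\ref{sec:alpha}, we deduce Theorem~\ref{th:main} by dynamic
programming over all frames.  Working with a list of candidate cuts
that is only known to contain a decomposition of the solution is an
idea from the theory of potential maximal cliques~\cite{bt,lvv}.

\vspace{2ex}

In Section~\ref{sec:kernel}, we show that the polynomial Turing-kernel
of~\cite{ttv} is unlikely to have an analogue here, already for
$P_3(2)$-free graphs.

\vspace{2ex}

It is also conjectured in~\cite{bbtw} that the problem is FPT in
$P_\ell(t)$-free graphs for all $\ell$ and $t$.  We do not prove this.
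For $t=1$, polynomial time algorithms are known when
$\ell\leq 6$~\cite{lvv,gkpp}, and quasi-polynomial ones for
every~$\ell$~\cite{gl}.  The natural next step is the following.

\begin{question}
  Is {\sc parameterized weighted independent set} FPT in $P_5(t)$-free
  graphs?
\end{question}

\section{Frames and separations}
\label{sec:frames}

In Sections~\ref{sec:frames} to~\ref{sec:dec}, we fix integers
$t,k\geq 1$, a graph $G$ on $n$ vertices with $\alpha(G)\leq k$, a
linear order on $V(G)$, and a stable set $S$ of $G$.  We set
$$r=\binom{k+t}{k},\qquad s=2^k r,\qquad d=k+(k+3)\,2^{k^2+k}.$$
By Ramsey's theorem, every set of at least $r$ vertices of $G$ contains
a $t$-clique.

\subsection*{Cells and frames}

A set $W\subseteq V(G)$ partitions $V(G)$ into \emph{cells} as follows.
Each vertex of $W$ is alone in its cell.  Two vertices outside $W$ are
in the same cell when they have the same neighbors in $W$.  The cell
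that contains $v$ is denoted by $C_W(v)$.

Let $W^+$ be obtained from $W$ by adding the first $s$ vertices of
every cell, or the whole cell if it has fewer than $s$ vertices.  We
set $W^0=W$, $W^{i+1}=(W^i)^+$ and $W^*=W^d$.

\begin{lemma}
  \label{l:cells}
  Let $W\subseteq V(G)$ and $v\in V(G)$.
  \begin{itemize}
  \item[(i)] If $W\subseteq W'$, then $C_{W'}(v)\subseteq C_W(v)$ and
    $W^*\subseteq (W')^*$.
  \item[(ii)] If $v$ is complete (resp.\ anticomplete) to a set
    $K\subseteq W$, then so is $C_W(v)$.
  \item[(iii)] If $C_W(v)$ contains no $t$-clique, then $v\in W^+$.
  \end{itemize}
\end{lemma}

\Proof The cells of $W'$ refine those of $W$.  A vertex that is among
the first $s$ of its cell remains so when the cell shrinks.  Hence
$W^+\subseteq (W')^+$, and (i) follows by iteration.  For (ii), either
$C_W(v)=\{v\}$, or $C_W(v)$ is disjoint from $W$ and its vertices have
the same neighbors in $W$ as $v$.  For (iii), the cell has fewer than
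$r\leq s$ vertices.  \bbox

The only \emph{$0$-frame} is the empty set.  A \emph{$(j+1)$-frame} is
a set $(W\cup T)^*$, where $W$ is a $j$-frame and $T$ is any set of at
most $t+1$ vertices.  Frames do not depend on $S$.  There are at most
$(n+1)^{j(t+1)}$ $j$-frames, and each of them is contained in a
$(j+1)$-frame.  Since $|W^+|\leq |W|+s2^{|W|}$, the size of a $j$-frame
and its number of cells are bounded by a computable function of $j$,
$k$ and $t$.

\subsection*{Separating a stable set}

Let $A,B\subseteq V(G)$.  The pair $(A,B)$ is \emph{sparse} if $A$ and
$B$ are disjoint and no $t$-clique of $A$ is complete to a $t$-clique
of $B$.  It is \emph{dense} if no $t$-clique of $A$ is anticomplete to
a $t$-clique of $B$.  Both properties are kept when $A$ and $B$ are
replaced by subsets.

A set $W$ \emph{separates} two vertices $v,w\in S$ if
$(C_W(v),C_W(w))$ is sparse.  It \emph{separates} a set $X\subseteq S$
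if it separates each vertex of $X$ from each vertex of $S\setminus X$.
We say that $X$ has \emph{cost at most $j$} if some $j$-frame
separates~$X$.  We use two consequences of Lemma~\ref{l:cells} without
further mention:
\begin{itemize}
\item whatever is separated by $W$ is separated by every superset of
  $W$;
\item $W$ separates each vertex of $S\cap W$ from all other vertices of
  $S$.
\end{itemize}
In particular, single vertices have cost at most~1.  The set $S$ itself
has cost~0.

The next lemma says that one side of a dense cut can be put into a
frame by guessing only $t+1$ vertices.  Its proof is modeled on
Farber's argument for counting the maximal stable sets of a $2K_2$-free
graph~\cite{farber}.

\begin{lemma}
  \label{l:dense}
  Let $W\subseteq V(G)$, and let $X_1,X_2$ be disjoint subsets of $S$
  such that $(C_W(v),C_W(w))$ is dense for all $v\in X_1$ and
  $w\in X_2$.  Then there is a set $T$ of at most $t+1$ vertices such
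  that $(W\cup T)^*$ contains $X_1$ or $X_2$.
\end{lemma}

\Proof Call a set $Y\subseteq X_1$ \emph{good} if for some $w\in X_2$
the cell $C_W(w)$ contains a $t$-clique anticomplete to $Y$.  If the
empty set is not good, then $X_2\subseteq W^+$ by
Lemma~\ref{l:cells}(iii), and we take $T=\emptyset$.  Otherwise, let
$Y$ be a maximal good set, and let $K$ be a $t$-clique showing that it
is good.  If $Y=X_1$, let $T=K$.  If not, choose $x\in X_1\setminus Y$
and let $T=K\cup\{x\}$.  Set $W'=(W\cup T)^+$.

Let $v\in Y$.  The cell $C_{W\cup T}(v)$ is a subset of $C_W(v)$, and
it is anticomplete to $K$ by Lemma~\ref{l:cells}(ii).  By density it
contains no $t$-clique, so $v\in W'$.  Hence $Y\subseteq W'$, and we
are done if $Y=X_1$.

Otherwise $Y\cup\{x\}\subseteq W'$.  For each $w\in X_2$, the cell
$C_{W'}(w)$ is a subset of $C_W(w)$ that is anticomplete to
$Y\cup\{x\}$.  By the maximality of $Y$ it contains no $t$-clique.
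Therefore $X_2\subseteq (W')^+\subseteq (W\cup T)^*$.  \bbox

\section{A $P_4$-free graph on the stable set}
\label{sec:cograph}

In this section and the next one, $G$ is $P_4(t)$-free.

A set $Y\subseteq S$ is a \emph{trace} if there is a $t$-clique $Q$,
disjoint from $S$, such that $N(u)\cap S=Y$ for every $u\in Q$.  We
then call $Y$ the \emph{trace of $Q$}.

The vertices of $S$ are single vertices, so they are of no direct use
in building a $P_4(t)$.  But each of them either enters the frame, or
has a large cell from which many $t$-cliques are sampled.  These
cliques can stand in for it.

\begin{lemma}
  \label{l:gamma}
  For every $W\subseteq V(G)$ there is a graph $\Gamma$ with
  $S\setminus W^*\subseteq V(\Gamma)\subseteq S$ that has the following
  properties, where $v$ and $w$ denote distinct vertices of $\Gamma$.
  \begin{itemize}
  \item[(i)] The closed neighborhood $N_\Gamma[v]$ of each vertex $v$
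    is a trace.
  \item[(ii)] If $vw\in E(\Gamma)$, then $W$ does not separate $v$ and
    $w$.  If $vw\notin E(\Gamma)$, then $W^*$ separates them.
  \item[(iii)] $\Gamma$ is $P_4$-free.
  \item[(iv)] If $vw\in E(\Gamma)$ and a third vertex is adjacent in
    $\Gamma$ to exactly one of $v$ and $w$, then
    $(C_{W^*}(v),C_{W^*}(w))$ is dense.
  \end{itemize}
  Moreover, suppose that $W$ contains a $t$-clique $Q$ with trace $Y$,
  and let $\Gamma'$ be obtained from $\Gamma$ by adding a vertex $z$
  with neighborhood $Y\cap V(\Gamma)$.  Then $\Gamma'$ is $P_4$-free,
  and (iv) also holds when the third vertex is $z$.
\end{lemma}

\Proof Call $i\in\{0,\dots,d-1\}$ \emph{calm} if
$S\cap W^i=S\cap W^{i+1}$.  Since $|S|\leq k$, at most $k$ indices are
not calm.

Let $i$ be calm and $v\in S\setminus W^i$.  Since $v\notin W^{i+1}$,
the cell $C_{W^i}(v)$ has more than $s$ vertices.  Its first $s$
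vertices are in $W^{i+1}\setminus W^i$, so none of them is in $S$.  As
$s=2^kr$, at least $r$ of them have the same neighbors in $S$.  Among
these we choose a $t$-clique, the \emph{sample of $v$ at step $i$}.  It
has a trace.  This trace is a subset of $S\setminus W^i$, because
$C_{W^i}(v)$ is anticomplete to $S\cap W^i$.

The \emph{pattern} of a calm index $i$ is the set $S\setminus W^i$,
together with the map that sends each of its vertices to the trace of
its sample at step $i$.  There are at most $2^{k^2+k}$ patterns.  By
the choice of $d$, there are calm indices $i_1<\dots<i_{k+3}$ with the
same pattern, say a set $F$ and a map $\tau$.  Note that
$S\setminus W^*\subseteq F$.  For $v\in F$, let $K_a(v)$ be the sample
of $v$ at step $i_a$, and let $L(v)=C_{W^*}(v)$.  For all $v,w\in F$,
possibly equal, and all $a$, we have the following.

\begin{quote}
  $(\ast)$ If $w\in\tau(v)$, then $K_a(v)$ is complete to $L(w)$, and
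  to $K_b(w)$ for every $b>a$.  If $w\notin\tau(v)$, then it is
  anticomplete to all these sets.
\end{quote}

\noindent Indeed, $K_a(v)\subseteq W^{i_a+1}$, while $L(w)$ and
$K_b(w)$ are subsets of $C_{W^{i_a+1}}(w)$.  So $(\ast)$ follows from
Lemma~\ref{l:cells}(ii).

We have $v\in\tau(v)$ for every $v\in F$.  Otherwise
$K_1(v),\dots,K_{k+1}(v)$ are pairwise anticomplete, which contradicts
$\alpha(G)\leq k$.

Next, $w\in\tau(v)$ implies $v\in\tau(w)$.  Suppose not.  By $(\ast)$,
$K_1(w)$ is complete to $K_3(w)$ and anticomplete to $K_2(v)$ and
$K_4(v)$.  Also, $K_2(v)$ is complete to $K_3(w)$ and $K_4(v)$, and
$K_3(w)$ is anticomplete to $K_4(v)$.  So
$K_1(w),K_3(w),K_2(v),K_4(v)$, in this order, form a $P_4(t)$, a
contradiction.

Hence there is a graph $\Gamma$ on $F$ with $N_\Gamma[v]=\tau(v)$ for
all $v$.  It satisfies~(i).

If $vw\in E(\Gamma)$, then $K_1(v)\subseteq C_W(v)$ is complete to
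$K_2(w)\subseteq C_W(w)$, so $W$ does not separate $v$ and $w$.  Now
let $vw\notin E(\Gamma)$.  Then $K_1(v)$ is complete to $L(v)$ and
anticomplete to $L(w)$, so these two cells are disjoint.  If a
$t$-clique $A\subseteq L(v)$ were complete to a $t$-clique
$B\subseteq L(w)$, then $K_1(v),A,B,K_2(w)$ would form a $P_4(t)$.
This proves~(ii).

If $v_1,v_2,v_3,v_4$ is an induced path of $\Gamma$, then
$K_1(v_1),K_2(v_2),K_3(v_3),K_4(v_4)$ form a $P_4(t)$.  This
proves~(iii).

For (iv), let $u$ be the third vertex, say adjacent to $v$ and not to
$w$.  If a $t$-clique $A\subseteq L(v)$ were anticomplete to a
$t$-clique $B\subseteq L(w)$, then $K_1(u),A,K_2(w),B$ would form a
$P_4(t)$.

Finally, let $Q\subseteq W$ have trace $Y$, and let $v\in F$.  The sets
$L(v)$ and $K_a(v)$ are subsets of $C_W(v)$.  So they are complete to
$Q$ if $v\in Y$, and anticomplete to $Q$ otherwise.  The proofs of
(iii) and (iv) therefore apply to $\Gamma'$, with $Q$ in the role of
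$K_a(z)$ for every $a$.  \bbox

The next lemma is what keeps costs bounded.  However a trace was found,
it can be separated by a new frame that ignores all earlier guesses.

\begin{lemma}
  \label{l:trace}
  Every trace has cost at most $3$.
\end{lemma}

\Proof Let $Y$ be the trace of a $t$-clique $Q$.  Then $Q^*$ is a
1-frame.  Let $\Gamma$ and $\Gamma'$ be given by Lemma~\ref{l:gamma}
for $W=Q$.  Set $A=V(\Gamma)\cap Y$ and $B=V(\Gamma)\setminus Y$.

We claim that the sets $N_\Gamma(v)\cap B$, for $v\in A$, are totally
ordered by inclusion.  Otherwise there are $v,v'\in A$ and $w,w'\in B$
such that $vw$ and $v'w'$ are edges of $\Gamma$, while $vw'$ and $v'w$
are not.  If $ww'$ is an edge, then $z,v,w,w'$ is an induced path of
$\Gamma'$.  If $ww'$ is not an edge but $vv'$ is, then $w,v,v',w'$ is
one.  If neither is an edge, then $w,v,z,v'$ is one.  Since $\Gamma'$
is $P_4$-free, the claim follows.

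So we may write $A=\{v_1,\dots,v_p\}$ in such a way that the sets
$B_i=N_\Gamma(v_i)\cap B$ satisfy $B_1\subseteq\dots\subseteq B_p$.
Let $A_i=\{v_i,\dots,v_p\}$, and let $B_0=A_{p+1}=\emptyset$.  Call a
set \emph{catchable} if it is contained in $(Q^*\cup T)^*$ for some set
$T$ of at most $t+1$ vertices.

Let $1\leq i\leq p$, $v\in A_i$ and $w\in B_i$.  Then $vw$ is an edge
of $\Gamma$, and $z$ is adjacent to $v$ but not to $w$.  So
$(C_{Q^*}(v),C_{Q^*}(w))$ is dense.  By Lemma~\ref{l:dense}, one of
$A_i$ and $B_i$ is catchable.

Now let $i\in\{0,\dots,p\}$ be the largest index such that $B_i$ is
catchable.  Then $A_{i+1}$ is catchable too.  Let $T_1$ and $T_2$ be
the corresponding sets.  By Lemma~\ref{l:cells}(i), the 3-frame
$$W'=((Q^*\cup T_1)^*\cup T_2)^*$$
contains $Q^*\cup B_i\cup A_{i+1}$.  Every edge $v_jw$ of $\Gamma$ with
$w\in B$ has an end in $W'$, since $w\in B_i$ if $j\leq i$, and
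$v_j\in A_{i+1}$ if $j>i$.

Let $v\in Y$ and $w\in S\setminus Y$.  If one of them is in $W'$, then
$W'$ separates them.  Otherwise they are non-adjacent vertices of
$\Gamma$, so they are separated by $Q^*$, and hence by $W'$.  Thus $W'$
separates $Y$.  \bbox

\section{Decompositions of bounded cost}
\label{sec:dec}

We need the classical description of $P_4$-free graphs.

\begin{theorem}[Seinsche~\cite{seinsche}]
  \label{th:seinsche}
  If a $P_4$-free graph with at least two vertices is connected, then
  its complement is disconnected.
\end{theorem}

A set $X\subseteq S$ is \emph{buildable} if it has cost at most~6, and
either $|X|\leq 1$ or $X$ can be partitioned into two nonempty
buildable sets.

\begin{theorem}
  \label{th:dec}
  Every subset of $S$ of cost at most $4$ is buildable.  In particular,
  $S$ is buildable.
\end{theorem}

\Proof Let $X\subseteq S$ have cost at most~4.  We use induction on
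$|X|$.

We first show that every trace $Y\subseteq X$ is buildable.  By
Lemma~\ref{l:trace}, some 3-frame $W_0$ separates $Y$.  So we may
assume that $|Y|\geq 2$.  Choose $y\in Y$.  The 4-frame
$(W_0\cup\{y\})^*$ separates $Y\setminus\{y\}$.  This set is smaller
than $X$, so it is buildable by induction.  Since $\{y\}$ is buildable,
so is $Y$.

Now let $W$ be a 4-frame that separates $X$, and let $\Gamma$ be given
by Lemma~\ref{l:gamma} for $W$.  A \emph{part} is either the vertex set
of a component of $\Gamma$, or a single vertex of
$S\setminus V(\Gamma)$.  Recall that $S\setminus V(\Gamma)\subseteq
W^*$.  By Lemma~\ref{l:gamma}(ii), $X$ is a union of parts, and the
5-frame $W^*$ separates every union of parts.  We can therefore add the
parts of $X$ one at a time, and it suffices to prove that the vertex
set $D\subseteq X$ of a component of $\Gamma$ is buildable.

\vspace{2ex}

\noindent{\em Case 1:} $D$ is a clique of $\Gamma$.
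\\
Then $D=N_\Gamma[v]$ for any $v\in D$.  So $D$ is a trace contained in
$X$, and it is buildable.

\vspace{2ex}

\noindent{\em Case 2:} $D$ is not a clique of $\Gamma$.
\\
The complement of $\Gamma[D]$ has a component with at least two
vertices.  Let $D_1$ be its vertex set and let $D_2=D\setminus D_1$.
By Theorem~\ref{th:seinsche}, $D_2$ is nonempty.  In $\Gamma$, the set
$D_1$ is complete to $D_2$.

Let $v\in D_1$ and $w\in D_2$.  In $\Gamma$, the vertex $v$ has a
non-neighbor in $D_1\setminus\{v\}$, and this non-neighbor is adjacent
to $w$.  By Lemma~\ref{l:gamma}(iv), $(C_{W^*}(v),C_{W^*}(w))$ is
dense.  So Lemma~\ref{l:dense} gives $i\in\{1,2\}$ and a 6-frame $W'$
that contains $W^*\cup D_i$.

Choose $u\in D_i$ and let $Y=N_\Gamma[u]$.  Then $Y\subseteq D$ is a
trace, so it is buildable.  Also
$D\setminus Y\subseteq D_i\subseteq W'$.  We claim that $W'$ separates
every set $Y'$ with $Y\subseteq Y'\subseteq D$.  Indeed, let $v\in Y'$
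and $w\in S\setminus Y'$.  If $w\in D$, then $w\in W'$.  If
$w\notin D$, then $v$ and $w$ are already separated by $W^*$.  So all
these sets $Y'$ have cost at most~6.  By adding the vertices of
$D\setminus Y$ to $Y$ one at a time, we see that $D$ is buildable.
\bbox

\section{Computing $\alpha$ in $P_4(t)$-free graphs}
\label{sec:alpha}

We keep the numbers $r$, $s$, $d$ and the frames of
Section~\ref{sec:frames}.  Let $G$ have vertices $u_1,\dots,u_n$ and
positive integer weights $\omega(u_i)$, and suppose that
$\alpha(G)\leq k$.  We replace $\omega(u_i)$ by
$2^n\omega(u_i)+2^{i-1}$.  Distinct sets now have distinct weights, and
a stable set that is optimal for the new weights is optimal for the old
ones.  From now on, $S$ is the unique stable set of maximum weight.
Arithmetic operations on weights are counted as single steps.

We first explain what is remembered about one side of a cut.  This
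plays the role of the weighted marker vertices of~\cite{ttv}.  It is a
representative family in the spirit of Monien~\cite{monien}, and we
bound its size by a ladder argument, as in the progressive algorithms
of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{fpst}.

Let $m=kr$.  By Ramsey's theorem, we can compute $\lambda$ such that
every coloring of the pairs of a $\lambda$-element set with $k^2$
colors has a monochromatic subset of size $2m+2$.

Let $U$ and $Z$ be disjoint sets of vertices, and let ${\cal F}$ be a
family of stable sets.  The \emph{$(U,Z)$-summary} of ${\cal F}$ is
obtained as follows.  Scan the members of ${\cal F}$ that are contained
in $U$, by decreasing weight.  Keep the current set $X$ if there is a
set $Y\subseteq Z$ of at most $k$ vertices that is anticomplete to $X$
and has an edge to every set kept before.  We call $Y$ a \emph{witness}
for $X$.  Stop as soon as $\lambda$ sets have been kept.  The summary
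is the family of kept sets.

In the search for a witness, a vertex of $Z$ matters only through its
neighbors in $X$ and in the sets kept before.  These sets have at most
$k\lambda$ vertices in total, so at most $2^{k\lambda}$ vertices of $Z$
need to be tried.  Hence the summary can be computed in time
$g(k,t)\,|{\cal F}|\,n^{O(1)}$ for some computable function $g$.

\begin{lemma}
  \label{l:summary}
  Suppose that $W$ separates $X\subseteq S$.  Let
  $U=\bigcup_{v\in X}C_W(v)$ and
  $Z=\bigcup_{w\in S\setminus X}C_W(w)$.  If $X\in{\cal F}$, then $X$
  belongs to the $(U,Z)$-summary of ${\cal F}$.
\end{lemma}

\Proof Since $W$ separates $X$, the sets $U$ and $Z$ are disjoint.
Each is a union of at most $k$ cells, so any $m$ vertices of $U$, or of
$Z$, include a $t$-clique that lies in a single cell.  It follows that
no $m$ vertices of $U$ are complete to $m$ vertices of $Z$.

We claim that fewer than $\lambda$ sets are kept.  Suppose that
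$X_1,\dots,X_\lambda$ are kept, in this order, with witnesses
$Y_1,\dots,Y_\lambda$.  All these sets have at most $k$ vertices.  For
$i<j$, color $\{i,j\}$ with a pair $(a,b)$ such that the $a$-th vertex
of $X_i$ is adjacent to the $b$-th vertex of $Y_j$.  Take a
monochromatic set of $2m+2$ indices, say of color $(a,b)$, and remove
its first and last elements.  For each remaining index $i$, the set
$X_i$ has an $a$-th vertex $x_i$ and the set $Y_i$ has a $b$-th vertex
$y_i$.  Now $x_iy_j$ is an edge when $i<j$, and $x_iy_i$ is never an
edge.  So the $x_i$ are distinct, and so are the $y_i$.  The first $m$
vertices $x_i$ are complete to the last $m$ vertices $y_j$.  This is a
contradiction, and the claim is proved.

So the scan reaches $X$.  Let $X'$ be a set kept before.  It is a
stable subset of $U$ that is heavier than $X$, and it is disjoint from
$S\setminus X\subseteq Z$.  Since $S$ has maximum weight,
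$X'\cup(S\setminus X)$ is not stable, so $S\setminus X$ has an edge to
$X'$.  Hence $S\setminus X$ is a witness for $X$, and $X$ is kept.
\bbox

\begin{theorem}
  \label{th:algo}
  For every $t\geq 1$ there are a computable function $f$ and a
  deterministic algorithm that behaves as follows.
  \begin{description}
  \item[Input:] An integer $k\geq 1$, and a $P_4(t)$-free graph $G$
    with positive integer weights and $\alpha(G)\leq k$.
  \item[Output:] A stable set of $G$ of maximum weight.
  \item[Running time:] $f(k)\,n^{18t+O(1)}$.
  \end{description}
\end{theorem}

\Proof List all pairs $(U,Z)$ of disjoint sets such that, for some
6-frame, both $U$ and $Z$ are (possibly empty) unions of its cells.
Let ${\cal F}_1$ be the family of all sets of at most one vertex.  For
$i=1,\dots,k-1$, let ${\cal F}'_i$ be the family of all stable sets
that are unions of two members of ${\cal F}_i$.  Let ${\cal F}_{i+1}$
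be the union of ${\cal F}_1$ and of the $(U,Z)$-summaries of
${\cal F}'_i$, over all listed pairs.  Output the heaviest member of
${\cal F}_k$.

We show by induction on $i$ that ${\cal F}_i$ contains every buildable
set $X\subseteq S$ with $|X|\leq i$.  This is clear when $|X|\leq 1$.
Otherwise $X$ is the union of two smaller buildable sets, so
$X\in{\cal F}'_{i-1}$.  Some 6-frame separates $X$, and the
corresponding pair $(U,Z)$ of Lemma~\ref{l:summary} is listed.  Hence
$X\in{\cal F}_i$.  By Theorem~\ref{th:dec}, we get $S\in{\cal F}_k$.
All members of ${\cal F}_k$ are stable, so the output is $S$.

Up to factors that depend only on $k$ and $t$, there are at most
$n^{6(t+1)}$ listed pairs.  Every summary has at most $\lambda$
members.  So, up to such factors, $|{\cal F}_i|\leq n^{6(t+1)}$ and
$|{\cal F}'_i|\leq n^{12(t+1)}$.  The running time follows.  \bbox

Adding cliques to the forbidden graph only takes one more use of
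Farber's argument.

\begin{lemma}
  \label{l:union}
  For all $t\geq 1$ and $q\geq 0$, a stable set of maximum weight in a
  $(P_4(t)+qK_t)$-free graph $G$ with positive integer weights and
  $\alpha(G)\leq k$ can be found by a deterministic FPT algorithm.
\end{lemma}

\Proof We use induction on $q$.  The case $q=0$ is
Theorem~\ref{th:algo}.  Let $q\geq 1$ and $H=P_4(t)+(q-1)K_t$.  For
$X\subseteq V(G)$, let $M(X)$ be the subgraph induced by the vertices
that are anticomplete to $X$.  Whether a graph is $H$-free can be
tested in polynomial time, and by induction we may assume that $G$ is
not $H$-free.

Let $X$ be a maximal subset of $S$ such that $M(X)$ contains an induced
copy of $H$, and let $D$ be the vertex set of such a copy.  The graph
$M(D)$ has no $t$-clique, so it has fewer than $r$ vertices, and it
contains $X$.  Since weights are positive, $M(S)$ has no vertex, so
there is $x\in S\setminus X$.  By the maximality of $X$, the graph
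$M(X\cup\{x\})$ is $H$-free.  It contains the rest of $S$.

The algorithm tries every induced copy $D$ of $H$, every set $X$ of
vertices of $M(D)$ and every vertex $x$.  Whenever $X\cup\{x\}$ is
stable and $M(X\cup\{x\})$ is $H$-free, it adds to $X\cup\{x\}$ an
optimal stable set of $M(X\cup\{x\})$, found by induction.  The
heaviest set obtained is optimal.  \bbox

\noindent{\bf Proof of Theorem~\ref{th:main}.}\ \ Let $G_i$ be the
subgraph induced by the first $i$ vertices of the input graph $G$.  We
have $\alpha(G_0)<k$, and $\alpha(G_{i-1})<k$ implies
$\alpha(G_i)\leq k$.  So we may apply Lemma~\ref{l:union} with unit
weights to $G_1,G_2,\dots$ in turn, and stop as soon as a stable set
with $k$ vertices appears.  If none appears, then $\alpha(G)<k$, and we
apply Lemma~\ref{l:union} to $G$ with its own weights.  \bbox

\section{A lower bound for Turing-kernels}
\label{sec:kernel}

A \emph{polynomial Turing-kernel} is a polynomial time algorithm that
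solves a parameterized problem with the help of an oracle for instances
of size $k^{O(1)}$.  The stable set problem has one in bull-free
graphs~\cite{ttv}, and in $H$-free graphs when $H$ is a clique with the
edges of a star removed~\cite{bbctw}.  Hermelin, Kratsch, So\l tys,
Wahlstr\"om and Wu~\cite{hksww} introduced the class WK[1], and
conjectured that no problem that is WK[1]-hard has a polynomial
Turing-kernel.  Hardness here is with respect to polynomial time
reductions that increase the parameter at most polynomially.

\begin{theorem}[Hermelin et al.~\cite{hksww}]
  \label{th:wk}
  The following problem, with parameter $p$, is WK[1]-complete: given a
  family ${\cal E}$ of subsets of $\{1,\dots,p\}$, decide whether some
  of its members partition $\{1,\dots,p\}$.
\end{theorem}

\begin{theorem}
  Deciding whether $\alpha(G)\geq k$ is WK[1]-hard in $P_3(2)$-free
  graphs, and hence in $P_4(t)$-free graphs for every $t\geq 2$.
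\end{theorem}

\Proof An instance of the problem of Theorem~\ref{th:wk} is positive if
and only if there is a $p\times p$ matrix with entries in $\{0,1\}$ in
which every row is the characteristic vector of a member of
${\cal E}\cup\{\emptyset\}$ and every column has exactly one~1.  Call
the rows and the columns \emph{lines}.

We build a graph $G$.  For each entry of the matrix, take two adjacent
\emph{entry vertices}, one for each value.  For each line, take a
clique of \emph{line vertices}, one for each allowed content of that
line.  Join each line vertex to those entry vertices of its line that
disagree with it.  There are no other edges.  The construction takes
polynomial time, and partitions $V(G)$ into $k=p^2+2p$ cliques.  A
stable set of size $k$ chooses a value for every entry and an allowed
content for every line, with no disagreement.  So $\alpha(G)\geq k$ if
and only if the matrix exists.

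Suppose that $Q_1,Q_2,Q_3$ form a $P_3(2)$ in $G$.  The two vertices of
each $Q_i$ have a common neighbor.  Two adjacent entry vertices have
none, so each $Q_i$ contains a line vertex.  These three line vertices
induce a $P_3$.  This is impossible, because the line vertices induce a
disjoint union of cliques.  \bbox

\end{document}
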